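\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[table]{xcolor}

\def\cov{\mathscr{C}}
\def\eps{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\sh}{\cellcolor{blue!30}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\title{Minimal covers and saturating sets of Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em line} of a Latin square is one of its rows, columns or symbols, and a {\em cover} is a set of entries meeting every line. We call a set of lines {\em saturating} if the entries at which these lines cross form a cover. Best, Marbach, Stones and Wanless determined, asymptotically, the largest size of a minimal cover in every Latin square. We use saturating sets to give a short proof of their theorem, with a smaller error term.

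For every Latin square of order $n$, we show that:
(1)~The sizes of a largest minimal cover and a smallest saturating set add up to $3n$.
(2)~No minimal cover has more than $\mu_n=3(n+1/2-\sqrt{n+1/4})$ entries.
(3)~Some minimal cover has at least $3n-3\sqrt{n\ln n}-6$ entries.
We also simplify their construction of squares with minimal covers of all sizes from $n$ to $\mu_n$.
\end{abstract}

\section{Introduction}

Let $L=[L_{ij}]$ be a \emph{Latin square} of order $n$, that is, an $n\times n$ array whose rows and columns are all permutations of the same $n$ symbols. By default, rows, columns and symbols are labelled $0,\dots,n-1$. The \emph{entries} of $L$ are the triples $(i,j,L_{ij})$. Fixing the value of one coordinate gives a set of $n$ entries, called a \emph{line}, which we refer to as a row, a column or a symbol. There are $3n$ lines, each entry lies on three of them, and two lines of different types share exactly one entry.

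An entry \emph{represents} the lines on which it lies. A \emph{cover} is a set of entries that together represent all the lines, and it is \emph{minimal} if no proper subset of it is a cover. Thus a cover is minimal exactly when each of its entries \emph{uniquely represents} some line, meaning that no other entry of the cover lies on that line. Figure~\ref{f:six} shows an example. A set of $n-d$ entries, no two on a common line, is a \emph{partial transversal} of \emph{deficit} $d$, and it is a \emph{transversal} if $d=0$.

\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\sh 5 & 2 & 3 & 0 & 4 & 1\\ \hline
1 & \sh 4 & 0 & 5 & 2 & 3\\ \hline
\sh 4 & 0 & 2 & 3 & 1 & 5\\ \hline
3 & \sh 5 & 4 & 1 & 0 & 2\\ \hline
\sh 0 & \sh 1 & \sh 5 & 2 & 3 & \sh 4\\ \hline
\sh 2 & \sh 3 & 1 & \sh 4 & \sh 5 & 0\\ \hline
\end{tabular}
\caption{\label{f:six}A minimal cover of size $12$, taken from \cite{BMSW}. Its entries are the crossings of six lines: rows $4$ and $5$, columns $0$ and $1$, and symbols $4$ and $5$.}
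\end{figure}

Covers were introduced by Best, Marbach, Stones and Wanless \cite{BMSW}. Write $m(L)$ for the largest size of a minimal cover of $L$. Their main result on covers \cite[Thms~9 and~11]{BMSW} is that, for any fixed $\eps>0$, every Latin square $L$ of order $n$ satisfies
\begin{equation}\label{e:main}
3n-O(n^{1/2+\eps})\le m(L)\le \mu_n,\qquad\text{where }\mu_n=3\big(n+1/2-\sqrt{n+1/4}\big).
\end{equation}
For the upper bound, they pass to partial Latin squares and bring an extremal one into a normal form by a switching argument with several cases \cite[Lem.~3]{BMSW}. For the lower bound, they make three applications of a sampling lemma for nearly regular bipartite graphs \cite[Lem.~6]{BMSW}. An exchange procedure \cite[Lem.~5]{BMSW} then turns the resulting set of entries into a minimal cover without shrinking it. We know of no other proof of \eqref{e:main}.

We avoid all of these steps by working with lines instead of entries. An exact formula for $m(L)$ reduces the upper bound to counting pairs of lines, and the lower bound to computing one expectation. The final count is essentially the one in \cite{BMSW}, and the large covers found there are also concentrated on a few lines. What the formula adds is that every minimal cover can be described in this way, and that minimality never has to be arranged by hand.

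Our formula is an analogue of a theorem on graphs that goes back to Nieminen \cite{Nie} and Hedetniemi \cite{Hed} (see also \cite{BKR}): in a graph without isolated vertices, the sizes of a largest minimal edge cover and a smallest dominating set add up to the number of vertices. For Latin squares, results of Bonato, Jones, Marbach and Mishura \cite{BJMM} give a similar relation between two other parameters, the greatest length of a cover-sequence and a lazy burning number. The word ``saturating'' is borrowed from finite geometry. Choosing a random set and then repairing it is the standard way to find a small dominating set \cite[Thm~1.2.2]{AS}, and Nagy \cite{Nagy} used this method for saturating sets in projective planes.

In Section~\ref{s:sat} we prove the formula, and in Section~\ref{s:large} we deduce \eqref{e:main}, with the error term improved to $3\sqrt{n\ln n}+6$. These two sections contain the whole proof and use no outside results. Section~\ref{s:smaller} is a supplement, giving short proofs of two further theorems from \cite{BMSW} on the sizes of minimal covers. We close in Section~\ref{s:conclude} with some remarks on the error term.

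\section{Covers and saturating sets}\label{s:sat}

We say that a set $X$ of lines is \emph{saturating} if the entries that lie on at least two lines of $X$ form a cover. Let $\sigma(L)$ be the smallest size of a saturating set in $L$.

\begin{theo}\label{t:dual}
Every Latin square $L$ of order $n$ satisfies $m(L)=3n-\sigma(L)$.
\end{theo}

\begin{proof}
Let $X$ be saturating. Among the entries that lie on at least two lines of $X$, take any minimal cover. Each of its entries represents at most one of the $3n-|X|$ lines outside $X$, so it has at least $3n-|X|$ entries. Hence $m(L)\ge 3n-\sigma(L)$.

Conversely, let $\cov$ be a minimal cover. For each entry of $\cov$, choose one line that it uniquely represents, and let $X$ consist of the $3n-|\cov|$ lines not chosen. An entry of $\cov$ lies on no chosen line but its own, so it lies on two lines of $X$. Thus $X$ is saturating, and $\sigma(L)\le 3n-m(L)$.
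\end{proof}

\section{Large minimal covers}\label{s:large}

It remains to estimate $\sigma(L)$. We first observe that a small set of lines has too few crossings to be saturating.

\begin{theo}\label{t:upper}
Every Latin square $L$ of order $n$ satisfies $m(L)\le\mu_n$.
\end{theo}

\begin{proof}
Let $X$ be a saturating set of size $\sigma=\sigma(L)$, made up of $x$ rows, $y$ columns and $z$ symbols. At most $xy+yz+zx$ entries lie on two or more lines of $X$, and each of them represents at most one line outside $X$. Therefore
\[
3n-\sigma\le xy+yz+zx\le\tfrac13(x+y+z)^2=\tfrac13\sigma^2 .
\]
This gives $\sigma\ge3\big(\sqrt{n+1/4}-1/2\big)=3n-\mu_n$. Now apply Theorem~\ref{t:dual}.
\end{proof}

Next we show that a slightly larger set of lines, chosen at random, is very nearly saturating.

\begin{theo}\label{t:lower}
Every Latin square $L$ of order $n$ satisfies $m(L)\ge 3n-3\sqrt{n\ln n}-6$.
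\end{theo}

\begin{proof}
Mark each line independently with probability $p=\sqrt{(\ln n)/n}$. Call a line $\ell$ \emph{bad} if it has no entry whose other two lines are both marked. The $n$ entries of $\ell$ give $n$ disjoint pairs of other lines, so $\ell$ is bad with probability $(1-p^2)^n\le \exp(-p^2n)=1/n$.

Form $X$ by taking the marked lines and adding, for each bad line, the other two lines through one of its entries. Every line now has an entry whose other two lines are in $X$, so $X$ is saturating. Hence
\[
\sigma(L)\le\mathbb{E}|X|\le 3np+2\cdot3n\cdot\frac1n=3\sqrt{n\ln n}+6 .
\]
Now apply Theorem~\ref{t:dual}.
\end{proof}

Since $\sqrt{n\ln n}=O(n^{1/2+\eps})$, this completes the proof of \eqref{e:main}.

\section{Minimal covers of other sizes}\label{s:smaller}

In this section we treat the rest of the range from $n$ to $\mu_n$. We start at the bottom, with a restatement of \cite[Thm~3]{BMSW}. The construction in the second half of the proof is the one used there.

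\begin{theo}\label{t:min}
If the least deficit of a partial transversal in a Latin square of order $n$ is $d$, then the least size of a cover is $n+\lceil d/2\rceil$.
\end{theo}

\begin{proof}
List the entries of a cover $\cov$ in any order. Those that represent three new lines form a partial transversal, and every other entry represents at most two new lines. So $3n\le2|\cov|+n-d$, that is, $|\cov|\ge n+d/2$.

Conversely, list the $3d$ lines missed by a partial transversal of deficit $d$ in the order row, column, symbol, row, and so on. Consecutive lines share an entry, so $\lceil3d/2\rceil$ further entries suffice to represent them all.
\end{proof}

Our remaining aim is \cite[Thm~10]{BMSW}, which shows in particular that Theorem~\ref{t:upper} is sharp for infinitely many $n$. As in \cite{BMSW}, we interpolate between a transversal and a cover of size $\mu_n$. We use a different square, which removes the need for orthogonal Latin squares and for a computer-generated example of order $42$. The size $n+1$ is handled separately, using the exchanges from the proof of \cite[Thm~8]{BMSW}.

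\begin{lemm}\label{l:plusone}
A Latin square $L$ of order $n\ge5$ with a transversal has a minimal cover of size $n+1$.
\end{lemm}

\begin{proof}
Relabel so that the transversal consists of the entries $(i,i,i)$. For $b\ne0$, replace $(0,0,0)$ and $(b,b,b)$ by the entries of the form $(0,b,z)$, $(b,y,0)$ and $(x,0,b)$. The Latin property forces $x,y,z\notin\{0,b\}$. We obtain a cover of size $n+1$ in which only row $x$, column $y$ and symbol $z$ are represented twice. It is minimal unless it contains $(x,y,z)$, which requires $x=y=z$.

Suppose that this happens for every $b\ne0$. Fix such a $b$, let $c=L_{0b}$, and choose $b'\notin\{0,b,c\}$ with $c'=L_{0b'}\ne b$, as we may since $n\ge5$. Then $0,b,c,b',c'$ are distinct. Replace the corresponding five entries of the transversal by the six cyclic shifts of $(0,b,c)$ and $(0,b',c')$, all of which are entries by our supposition. Only the three lines through $(0,0,0)$ are now represented twice, and that entry has been removed, so this cover is minimal.
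\end{proof}

A Latin square $Q$ is \emph{idempotent} if $Q_{ii}=i$ for all $i$. We use the standard fact that such squares exist for every order except $2$ (see \cite{KD}).

\begin{lemm}\label{l:square}
For each $t\ge2$ there is a Latin square of order $t^2+t$, with a set $X$ of $t$ rows, $t$ columns and $t$ symbols, such that
\begin{enumerate}
\item[\textup{(a)}] no entry lies on three lines of $X$,
\item[\textup{(b)}] some transversal $T$ has $t$ entries that each lie on a column and a symbol of $X$, and
\item[\textup{(c)}] each line $\ell\notin X$ has exactly one entry $\ee_\ell$ whose other two lines are in $X$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $t=2$, use Figure~\ref{f:six}, with $T$ the main diagonal. For $t\ge3$, take idempotent Latin squares $Q$ and $I$ of orders $t+1$ and $t$. Their direct product has the entries $\big((i,r),(j,c),(k,s)\big)$, where $(i,j,k)$ is an entry of $Q$ and $(r,c,s)$ is an entry of $I$. Each entry $(i,j,k)$ of $Q$ thus gives a Latin subsquare of order $t$, which we call a \emph{block}. Let $X$ consist of the rows $(i,1)$, the columns $(j,0)$ and the symbols $(k,0)$, for $i,j,k\ne0$. Then (a) holds because $I_{10}\ne0$, and the main diagonal satisfies (b).

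Within any one block we may permute the rows outside $X$, or the columns outside $X$, or the symbols outside $X$. This keeps the square Latin and keeps each entry on the same lines of $X$. It also carries a transversal of the block to a transversal of the block, so it preserves (a) and (b).

Fix $i$. Each block $(i,j,k)$ with $j,k\ne0$ has exactly one entry on a column and a symbol of $X$, and by (a) its row is outside $X$. The other blocks have no such entry. Since $Q_{00}=0$, there are $t$ of these entries if $i=0$, and $t-1$ otherwise. This is also the number of rows $(i,r)$ outside $X$, so permuting rows within the blocks lets us put one of the entries in each such row. Doing so for every $i$ gives (c) for rows. Now treat the columns, and then the symbols, in the same way. The second step alters no entry on a column of $X$, and the third alters no entry on a symbol of $X$, so neither disturbs the earlier steps.
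\end{proof}

Note that $\mu_n=3t^2$ when $n=t^2+t$.

\begin{theo}\label{t:all}
For each $t\ge2$, some Latin square of order $n=t^2+t$ has minimal covers of all sizes from $n$ to $3t^2$.
\end{theo}

\begin{proof}
Take the square in Lemma~\ref{l:square}, and let $T_i$ be the set of entries of $T$ on exactly $i$ lines of $X$. The $t$ entries of $T_2$ represent the columns and symbols of $X$, the $t$ entries of $T_1$ represent the rows of $X$, and $|T_0|=t^2-t$. For $D\subseteq T_0\cup T_1$, put
\[
\cov(D)=(T\setminus D)\cup\{\ee_\ell:\ell\notin X\text{ and }\ell\cap D\ne\emptyset\},
\]
so that $|\cov(D)|=n+2|D\cap T_0|+|D\cap T_1|$. This set represents each line outside $X$ exactly once, and each of its entries lies on such a line. It also contains $T_2$. So it is a minimal cover, provided that it represents the row of each $\ff\in D\cap T_1$.

For $\ff\in T_1$, the row of $\ff$ contains $\ee_\ell$ for $t$ different columns $\ell$, one for each symbol of $X$. None of these columns contains $\ff$ or an entry of $T_2$. As $|T_1|=t$, one of them contains an entry $\ff'\in T_0$. Hence $\cov(D)$ is a minimal cover whenever $\ff'\in D$ for all $\ff\in D\cap T_1$.

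Taking $D\subseteq T_0$ gives the sizes $n,n+2,\dots,3t^2-t$. Taking $\{\ff,\ff'\}\subseteq D\subseteq T_0\cup\{\ff\}$ for a fixed $\ff\in T_1$ gives $n+3,n+5,\dots,3t^2-t+1$. Taking $D\supseteq T_0$ gives every size from $3t^2-t$ to $3t^2$. Finally, Lemma~\ref{l:plusone} gives $n+1$.
\end{proof}

\section{Concluding remarks}\label{s:conclude}

We have shown that the gap between $m(L)$ and $3n$ is exactly $\sigma(L)$, and that
\[
3\sqrt{n+1/4}-3/2\le\sigma(L)\le3\sqrt{n\ln n}+6 .
\]
The value of $p$ in Theorem~\ref{t:lower} was chosen to keep the arithmetic short. With $p=\sqrt{(\ln n)/(2n)}$, the same proof gives $\sigma(L)\le3\sqrt{(n\ln n)/2}+6\sqrt n$, which is better for very large $n$.

Best et al.\ \cite[Sec.~4]{BMSW} ask how small a submatrix containing every symbol can be found in a general Latin square. The rows and columns of the set $X$ in the proof of Theorem~\ref{t:lower} define such a submatrix, so $O(\sqrt{n\ln n})$ rows and columns always suffice. We do not know whether the logarithmic factor is needed, either for this question or in the bound on $\sigma(L)$.

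\end{document}
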